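\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
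\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{K-stability of general Fano fourfolds of index $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a general Mukai fourfold of genus $7$, $8$ or $9$ is K-stable. We then solve the Calabi problem for the general member of each of the $27$ families of smooth Fano fourfolds of index $2$: a K\"ahler--Einstein metric exists if and only if the automorphism group is reductive.
\end{abstract}

\maketitle

\section{Introduction}
A smooth Fano fourfold $X$ has index $2$ if $-K_X\sim 2H$ for a primitive class $H\in\Pic(X)$. By work of Wilson, Mukai and Wi\'sniewski \cite{Wil87, Muk89, Wis90}, such fourfolds form $27$ deformation families, which are tabulated in \cite{IP99}. Nine families have Picard rank $1$. They are labeled by the genus $g\in\{2,\dots,10\}$, where $H^4=2g-2$. The Calabi problem is to decide which Fano manifolds carry K\"ahler--Einstein metrics, or equivalently \cite{CDS15, Tia15}, which are K-polystable. In dimension three it was settled for the general member of every family in \cite{ACC+}. For fourfolds of index $2$ and Picard rank $1$, the general member is known to be K-stable when $g\leq 6$. See Arezzo--Ghigi--Pirola \cite{AGP06} for $g=2$, Abban--Zhuang \cite{AZ22} for $g=3$, Campo--DeVleming--Duarte Guerreiro \cite{CDD26} for $g=4,5$, and Liu--Wang \cite{LW24} for $g=6$.

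In this note we treat the remaining genera. By Mukai's theorem \cite{Muk89, BKM25}, a fourfold of genus $g\geq 7$ is a linear section of the homogeneous variety $\Sigma_g$ of degree $2g-2$, where
\[
\Sigma_7=\mathrm{OG}_+(5,10)\subset\bP^{15},\quad \Sigma_8=\Gr(2,6)\subset\bP^{14},\quad \Sigma_9=\mathrm{LG}(3,6)\subset\bP^{13},
\]
and $\Sigma_{10}\subset\bP^{13}$ is the adjoint variety of $G_2$. We call these sections Mukai fourfolds.

\begin{thm}\label{thm:main}
A general Mukai fourfold of genus $7$, $8$ or $9$ is K-stable, and a general Mukai fourfold of genus $10$ is K-polystable.
\end{thm}

The same methods apply in higher Picard rank. Altogether, Matsushima's obstruction \cite{Mat57} is the only one for general members.

\begin{thm}\label{thm:all}
Let $X$ be a general member of one of the $27$ families of smooth Fano fourfolds of index $2$. The following are equivalent.
\begin{enumerate}
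\item $X$ admits a K\"ahler--Einstein metric.
\item $\Aut(X)$ is reductive.
\item $X$ is none of $\bP^1\times\Bl_p\bP^3$, $\bP_{\bP^3}(\cO\oplus\cO(2))$, $\bP_{Q^3}(\cO\oplus\cO(1))$, and the blow-up of $Q^4$ along a line.
\end{enumerate}
\end{thm}

Taking double covers gives a consequence in index $1$. Three of the four families below appear in K\"uchle's list \cite{Kuc95}.

\begin{cor}\label{cor:index1}
For $7\leq g\leq 10$, a general quadric section of a general five-dimensional linear section of $\Sigma_g$ is K-stable. These are Fano fourfolds of index $1$ and degree $24$, $28$, $32$ and $36$.
\end{cor}

For each genus we construct one K-polystable linear section $X_0$ with many automorphisms. In genus $9$ it is the quotient of a smooth quadric by an involution. In genus $8$ it has a torus action of complexity $1$, and in genus $7$ it is spherical. These three fourfolds are singular. In genus $10$ it is a smooth compactification of the space of binary cubics. The general section is then K-semistable by openness \cite{BLX22}, and a comparison between K-moduli and GIT near $X_0$ (Lemma \ref{lem:spread}) shows that it is K-polystable. We give one section to each genus and a last one to higher Picard rank.

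\subsection*{Notation.} The ground field is $\bC$, and $Q^n$ is a smooth quadric of dimension $n$. Our reference for K-stability and K-moduli is \cite{Xu25}. Let $X$ be a $\bQ$-Fano variety with $-K_X\sim 2H$ and $H$ Cartier, and let $v$ be a divisorial valuation on $X$. We write $S_m(v)$ for the mean of $v(s)/m$ over a basis of $H^0(X,mH)$ compatible with $v$. We put $S(v)=\lim S_m(v)$ and $\beta(v)=A_X(v)-2S(v)$. We use the following two results.
\begin{enumerate}[label=(\Alph*)]
\item\label{equiv} If a reductive group acts on $X$ and $\beta(v)>0$ for every invariant divisorial valuation $v$, then $X$ is K-polystable \cite[Corollary 4.14]{Zhu21}.
\item\label{cover} The source of a crepant finite Galois morphism of log Fano pairs is K-polystable if and only if the target is \cite{LZhu22, Zhu21}.
\end{enumerate}

\section{Genus $9$}\label{sec:9}

Let $\Sigma$ be a rational homogeneous variety, let $G=\Aut^0(\Sigma)$, and let $M$ be an ample line bundle on $\Sigma$. Put $c=\dim\Sigma-4$. For $L\in\Gr(c,H^0(\Sigma,M))$, denote by $X_L\subset\Sigma$ the scheme cut out by $L$. When $\Sigma=\Sigma_g$ we take $M=\cO(1)$, so $c=6,4,2,1$ for $g=7,8,9,10$. By Dedieu--Manivel \cite{DM22}, for general $L$ both $\Aut(X_L)$ and the stabilizer of $L$ in $G$ are finite if $g\leq 9$. Their identity component is $\bG_m^2$ if $g=10$.

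The variety $\Sigma_9$ is the closure of the set of points $[u:A:B:z]=[1:A:\adj A:\det A]$, where $A$ is a symmetric $3\times 3$ matrix. It therefore satisfies
\begin{equation}\label{eq:LG}
\adj A=uB,\qquad \adj B=zA,\qquad AB=uz\cdot I.
\end{equation}
Let $L_0=\langle u,z\rangle$ and $X_0=X_{L_0}$.

\begin{prop}\label{prop:9}
The scheme $X_0$ is a K-polystable $\bQ$-Fano fourfold.
\end{prop}

\begin{proof}
By \eqref{eq:LG}, at each point of $X_0$ the matrices $A$ and $B$ have rank at most $1$ and $AB=0$. So the support of $X_0$ lies in the image of
\[
\pi\colon Q^4=\{[a:b]\in\bP(\bC^3\oplus\bC^3)\mid a^{t}b=0\}\to\bP^{11},\qquad [a:b]\mapsto[aa^t:bb^t].
\]
The monomials $a_ia_j$ and $b_ib_j$ generate the ring of polynomials that are even in both $a$ and $b$. Hence the image of $\pi$ is $Q^4/\iota$, where $\iota[a:b]=[-a:b]$. It is irreducible of dimension $4$ and degree $2^4\cdot 2/2=16$. Every component of $X_0$ has dimension at least $4$, so $X_0$ is a proper linear section supported on $Q^4/\iota$. It is Cohen--Macaulay of degree $\deg\Sigma_9=16$, hence reduced. Thus $X_0=Q^4/\iota$.

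The fixed locus of $\iota$ consists of two planes, so $\pi$ is \'etale in codimension one. Since $Q^4$ is K-polystable, the statement follows from \ref{cover}.
\end{proof}

The next lemma passes from one special section to the general one. The local comparison of K-moduli with GIT is familiar from the moduli continuity method, see e.g.\ \cite{OSS16}.

\begin{lem}\label{lem:spread}
With the notation above, assume the following.
\begin{enumerate}[label=(\alph*)]
\item The bundle $T_\Sigma\otimes M^{-j}$ has no cohomology for $1\leq j\leq c$.
\item The identity component of the stabilizer of a general $L$ is a torus, possibly trivial.
\item There is a GIT semistable $L_0$ such that $X_{L_0}$ is a K-polystable $\bQ$-Fano fourfold.
\end{enumerate}
Then $X_L$ is K-polystable for general $L$.
\end{lem}

\begin{proof}
Let $W$ be the set of GIT semistable $L$ such that $X_L$ is a K-semistable $\bQ$-Fano fourfold. It is open by \cite{BLX22} and contains $L_0$. Let $\Phi\colon W\to\cM$ be the morphism to the K-moduli stack.

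We first show that $\Phi$ is smooth of relative dimension $\dim G$. Let $X=X_L$ with $L\in W$. The Koszul complex gives $H^0(X,M)=H^0(\Sigma,M)/L$ and $H^1(X,M)=0$. As $N_{X/\Sigma}=L^\vee\otimes M|_X$, the map from $W$ to the Hilbert scheme of $\Sigma$ is \'etale. By (a), the Koszul complex also gives
\[
H^0(X,T_\Sigma|_X)=H^0(\Sigma,T_\Sigma)=\operatorname{Lie}G,\qquad H^1(X,T_\Sigma|_X)=0.
\]
So the embedding $X\subset\Sigma$ extends to every infinitesimal deformation of $X$, and the assertion follows. Moreover, $G$ acts with finite stabilizers on the fibers of $\Phi$. Therefore
\[
W_X=\{L'\in W\mid X_{L'}\cong X\}
\]
is a finite union of $G$-orbits.

Next we show that $W_X$ is closed in $W$ when $L$ is general. By Popov's criterion \cite{Pop70}, if a semisimple group acts on a factorial affine variety with reductive generic stabilizer, then the general orbit is closed. By (b) this applies to the affine cone over the Grassmannian. Hence there is a proper closed invariant subset $Z\subset W$ such that all orbits outside $Z$ are closed in $W$. Consider the projections $p_1,p_2\colon W\times_{\cM}W\to W$. The set $p_1^{-1}(Z)$ has dimension less than $\dim W+\dim G$. The group $G$ acts on it through the first factor, with finite stabilizers and preserving $p_2$. So $p_2(p_1^{-1}(Z))$ is not dense. For general $L$ we conclude that $W_X$ avoids $Z$, and so is a finite union of closed orbits.

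Finally, let $q$ be the morphism from $\cM$ to its good moduli space. The set $\Phi(W)$ is open and contains the closed point $[X_{L_0}]$. Thus $q(\cM\setminus\Phi(W))$ is closed and does not contain $q([X_{L_0}])$. Consequently, for general $L$ the K-polystable degeneration of $X=X_L$ is $X_{L'}$ for some $L'\in W$. The point $[X_{L'}]$ lies in the closure of $[X]$ and $\Phi$ is open, so $L'$ lies in the closure of $W_X$. Hence $L'\in W_X$, and $X\cong X_{L'}$ is K-polystable.
\end{proof}

To check GIT semistability, fix a maximal compact subgroup of $G$, a maximal torus in it, and an invariant Hermitian product on $H^0(\Sigma,M)$.

\begin{lem}[cf. \cite{KN79}]\label{lem:KN}
Suppose that $L$ has an orthogonal basis in which each element is a sum of unit weight vectors with distinct weights, no two of which differ by a root. Attach to each element the mean of its weights. If these means add up to zero, then $L$ is GIT semistable.
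\end{lem}

\begin{proof}
The moment map at $L$ is the sum of the moment maps at the lines spanned by the basis elements. Each of these vanishes on all root vectors, and its restriction to the torus is the mean weight. So the moment map vanishes at $L$, and the Kempf--Ness theorem applies.
\end{proof}

\begin{cor}\label{cor:9}
A general Mukai fourfold of genus $9$ is K-polystable.
\end{cor}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:spread}. Condition (b) was recalled above for all genera. The bundle $T_{\Sigma_9}(-j)$ is irreducible, and its highest weight plus the half sum $\rho$ of positive roots is $(5-j,2-j,1-j)$. This is singular for $j=1,2$, so (a) holds by Bott's theorem. The weights of $u$ and $z$ are opposite, so (c) holds by Lemma \ref{lem:KN} and Proposition \ref{prop:9}.
\end{proof}

\section{Genus $8$}

Let $p_{ij}$ be the Pl\"ucker coordinates on $\Sigma_8=\Gr(2,6)$. In this section we take
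\[
L_0=\langle p_{12},\ p_{34},\ p_{56},\ p_{14}+p_{36}+p_{52}\rangle,\qquad X_0=X_{L_0}.
\]
The coordinate ring of $\Sigma_8$ is the ring of $\SL_2$-invariants of six vectors in $\bC^2$. The first three equations say that these vectors have the form $a_0u_1$, $a_1u_1$, $b_0u_2$, $b_1u_2$, $c_0u_3$, $c_1u_3$. The invariants of $u_1,u_2,u_3\in\bC^2$ form a polynomial ring in $z_1=[u_2u_3]$, $z_2=[u_3u_1]$ and $z_3=[u_1u_2]$. Taking invariants is exact, so $X_0=\Proj R$ with
\[
R=\big(\bC[a,b,c,z]/(M_1+M_2+M_3)\big)^{\bG_m^3},\qquad M_1=z_1b_0c_1,\quad M_2=z_2c_0a_1,\quad M_3=z_3a_0b_1.
\]
Here $\bG_m^3$ scales $u_1,u_2,u_3$ and scales $a,b,c$ inversely, and $R$ is graded by the degree in $z$.

\begin{prop}\label{prop:8}
The scheme $X_0$ is a K-polystable $\bQ$-Fano fourfold.
\end{prop}

\begin{proof}
The cubic cone $\{M_1+M_2+M_3=0\}\subset\bA^9$ has a singular locus of dimension $3$. Its section by a general linear subspace of dimension $4$ is thus a cone over a smooth cubic surface, which has rational singularities. By \cite{Elk78} the cubic cone has rational singularities, and by \cite{Bou87} so does $\Spec R$. Hence $X_0$ is a normal Gorenstein fourfold with canonical singularities, and it is Fano by adjunction.

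For K-polystability we follow S\"u\ss's approach to symmetric varieties of complexity $1$ \cite{Sus13}. Let $\bT$ be the torus of diagonal matrices that multiply $M_1,M_2,M_3$ by a common scalar. Let $\Gamma$ be the finite group generated by the cyclic permutation $a\to b\to c\to a$, $z_1\to z_2\to z_3\to z_1$ and the involution
\[
a_0\leftrightarrow b_1,\qquad a_1\leftrightarrow b_0,\qquad c_0\leftrightarrow c_1,\qquad z_1\leftrightarrow z_2.
\]
The reductive group $\bT\rtimes\Gamma$ acts on $X_0$. By \ref{equiv}, it is enough to show that every invariant valuation $v$ is trivial.

The group $\Gamma$ is transitive on $z_1,z_2,z_3$ and on the other six variables. A ratio $\mu$ of two monomials in $R_m$ has degree zero in each of these two sets of variables. So the product of the $\Gamma$-translates of $\mu$ is $1$, which gives $v(\mu)=0$. Next, $\Gamma$ induces all permutations of $M_1,M_2,M_3$, so it has no fixed point on the line $\{M_1+M_2+M_3=0\}\subset\bP^2$. Hence $v$ is trivial on the function field $\bC(M_1/M_2)$ of this line.

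Every $\bT$-eigenvector in $R_m$ is a monomial times an element of $\bC(M_1/M_2)$. Thus $v$ takes the same value on all of them. The filtration of $R_m$ defined by $v$ is $\bT$-invariant, so it is trivial. Therefore $v$ is trivial.
\end{proof}

\begin{cor}\label{cor:8}
A general Mukai fourfold of genus $8$ is K-polystable.
\end{cor}

\begin{proof}
The highest weight of $T_{\Sigma_8}(-j)$ plus $\rho$ is $(6-j,4-j,3,2,1,-1)$, which has a repeated entry for $1\leq j\leq 4$. The given basis of $L_0$ satisfies Lemma \ref{lem:KN}. So Lemma \ref{lem:spread} applies by Proposition \ref{prop:8}.
\end{proof}

\section{Genus $7$}

Let $E=\bC^4$ with basis $e_0,\dots,e_3$. Under $\SL(E)\times\SL_2\times\SL_2$, the half-spin representation of $\mathrm{Spin}_{10}$ splits as $(E\otimes\bC^2)\oplus(E^\vee\otimes\bC^2)$. Write its elements as $(A_0,A_1,B_0,B_1)$ with $A_i\in E$ and $B_j\in E^\vee$. The ten quadrics defining $\Sigma_7$ are
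\begin{equation}\label{eq:spinor}
\langle A_i,B_j\rangle=0,\qquad A_0\wedge A_1=*(B_0\wedge B_1),
\end{equation}
where $*\colon\wedge^2E^\vee\to\wedge^2E$ is given by a volume form. Let $A_{ki}$ and $B_{kj}$ be the coordinates of $A_i$ and $B_j$. In this section we take
\[
L_0=\langle A_{30},\ A_{31},\ B_{30},\ B_{31},\ A_{00}+A_{11},\ B_{00}+B_{11}\rangle,\qquad X_0=X_{L_0}.
\]
Put $w=s_0t_1-s_1t_0$. Let $R$ be the subring of $\bC[x,y,e,f,s_0,s_1,t_0,t_1]/(xy-efw)$ spanned by the monomials with
\begin{equation}\label{eq:degrees}
\deg_s=\deg_x+2\deg_e,\qquad \deg_t=\deg_y+2\deg_f.
\end{equation}
We grade $R$ by the total degree in $x,y,e,f$. It is generated by the ten elements $xs_i$, $es_is_j$, $yt_i$, $ft_it_j$ of degree one. The group $\SL_2$ acts on $R$ through $s$ and $t$. We write $\lambda\in\bZ_{\geq 0}$ for the highest weight of the irreducible $\SL_2$-module of dimension $\lambda+1$.

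\begin{prop}\label{prop:7}
The scheme $X_0$ is isomorphic to $\Proj R$, and it is a K-polystable $\bQ$-Fano fourfold.
\end{prop}

\begin{proof}
We first decompose $R$. Let $\bG_m^2$ act with weights $p=\deg_x-\deg_y$ and $q=\deg_e-\deg_f$. The highest weight vectors for $\SL_2$ are spanned by the monomials in $x,y,e,f,s_0,t_0,w$ that satisfy \eqref{eq:degrees}. For such a monomial in $R_m$, the exponents of $s_0$ and $t_0$ have sum $\lambda$ and difference $p+2q$, and
\[
\lambda=2m-\deg_x-\deg_y-2\deg_w.
\]
Using $xy=efw$ we may assume that $xy$ does not divide the monomial, which is then determined by $(m,p,q,\lambda)$. So $R_m$ is a multiplicity-free $\SL_2\times\bG_m^2$-module. Its summands correspond to the integer points $(p,q,\lambda)$ of $m\Delta$ with $p+q\equiv m$ and $\lambda\equiv p \pmod 2$, where
\[
\Delta=\{(p,q,\lambda)\in\bR^3\ :\ |p|+|q|\leq 1,\ \ |p+2q|\leq\lambda\leq 2-|p|\}.
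\]
Integration over the square $|p|+|q|\leq 1$ gives
\[
\int(2-|p|)^2=\frac{17}{3},\quad \int|p+2q|^2=\frac{5}{3},\quad \int(2-|p|)^3=\frac{49}{5},\quad \int|p+2q|^3=\frac{31}{15}.
\]
Hence
\begin{equation}\label{eq:moments}
\int_\Delta\lambda=2,\qquad \int_\Delta\lambda^2=\frac{116}{45}.
\end{equation}
In particular $\dim R_m\sim m^4/2$, so $\Proj R\subset\bP^9$ is a fourfold of degree $12$.

Next we identify $X_0$. On $X_0$, the left side of the second equation in \eqref{eq:spinor} lies in $\wedge^2\langle e_0,e_1,e_2\rangle$ and the right side lies in $E\wedge e_3$. So both vanish. We may thus write $A_i=s_i\,a$ and $B_j=t'_j\,b$ with $s,t'\neq 0$ and $\langle a,b\rangle=0$. The equations of $L_0$ give
\[
a=(es_1,-es_0,x,0),\qquad b=(ft'_1,-ft'_0,-y,0)
\]
for some $e,f,x,y$. With $(t'_0,t'_1)=(t_1,-t_0)$, the condition $\langle a,b\rangle=0$ reads $xy=efw$. So the support of $X_0$ lies in $\Proj R$. Since $\deg\Sigma_7=12$, we get $X_0=\Proj R$ as in the proof of Proposition \ref{prop:9}. The hypersurface $xy=efw$ has compound $A$ singularities, which are rational, and $R$ is a ring of torus invariants on it. By \cite{Bou87}, the Gorenstein Fano fourfold $X_0$ has canonical singularities.

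Let $\tau$ be the automorphism $(x,e,s;y,f,t)\mapsto(y,f,t;-x,e,s)$. Let $v$ be a divisorial valuation invariant under $\SL_2\times\bG_m^2$ and $\tau$. It is constant on the nonzero vectors of each irreducible summand of $R$, and its value is a linear function of $(m,p,q,\lambda)$. As $\tau$ changes the signs of $p$ and $q$, this function has the form $\kappa'm-\kappa\lambda$. The identity
\[
(xs_0)(yt_1)-(xs_1)(yt_0)=xyw
\]
gives $2\kappa'\geq 2(\kappa'-\kappa)$, so $\kappa\geq 0$. The minimum of $v$ on $R_1$ is $0$, so $\kappa'=2\kappa$. Hence $v=\kappa(2m-\lambda)$, and $\kappa>0$ because $v$ is nontrivial. By \eqref{eq:moments},
\[
S(v)=\kappa\Big(2-\frac{58}{45}\Big)=\frac{32}{45}\kappa.
\]
The center of $v$ meets the chart where $es_0^2$ and $ft_0^2$ are nonzero. Normalizing $s_0=t_0=e=1$ identifies this chart with $\bA^3\times\bG_m$, with coordinates $(x,y,s_1;f)$. The coordinates $x$ and $y$ both have value $\kappa$, so $A_{X_0}(v)\geq 2\kappa$. Therefore
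\[
\beta(v)\geq 2\kappa-\frac{64}{45}\kappa=\frac{26}{45}\kappa>0,
\]
and $X_0$ is K-polystable by \ref{equiv}.
\end{proof}

\begin{cor}\label{cor:7}
A general Mukai fourfold of genus $7$ is K-polystable.
\end{cor}

\begin{proof}
The highest weight of $T_{\Sigma_7}(-j)$ plus $\rho$ is $(5,4,2,1,0)-\frac{j}{2}(1,1,1,1,1)$. For $1\leq j\leq 6$ two of its entries add up to zero, so it is singular. The weights of $A_{00}$ and $A_{11}$ differ by a sum of two orthogonal roots, which is not a root. The same holds for $B_{00}$ and $B_{11}$. Let $\varepsilon_k$ be the weight of $e_k$. The mean weights of the three basis elements of $L_0$ involving $B$ add up to $2\varepsilon_3+\frac12(\varepsilon_0+\varepsilon_1)$, and those involving $A$ add up to the opposite. So Lemmas \ref{lem:KN} and \ref{lem:spread} apply by Proposition \ref{prop:7}.
\end{proof}

\section{Genus $10$}

Let $\fg$ be the Lie algebra of $G_2$, so that $\Sigma_{10}\subset\bP(\fg)$. The coroot $h$ of the highest root $\theta$ defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$. Here $\fg_{\pm2}=\bC e_{\pm\theta}$, $\fg_0=\mathfrak{sl}_2\oplus\bC h$, and $\fg_{\pm1}$ are copies of the space of binary cubics. In this section we take $X_0=\Sigma_{10}\cap\bP(h^\perp)$. Compare Prokhorov--Zaidenberg \cite{PZ18} for the geometry of this fourfold.

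The group $\SL_2\times\bG_m$ with Lie algebra $\fg_0$ acts on $X_0$. So does the standard lift $\tau$ of the reflection in $\theta$. It commutes with $\SL_2$, inverts $\bG_m$, and has square in $\bG_m$. Let $R=\bigoplus_m H^0(X_0,mH)$, and let $U\subset\SL_2$ be a maximal unipotent subgroup. By a \emph{highest vector} we mean a highest weight vector $s\in R_m$ for $\SL_2\times\bG_m$. We write $\lambda(s)$ for its $\SL_2$-weight.

\begin{prop}\label{prop:10}
The fourfold $X_0$ is smooth and K-polystable.
\end{prop}

\begin{proof}
We compute $R^U$ and then apply Lemma \ref{lem:SL2} below. Since $\Pic(\Sigma_{10})$ is generated by $\cO(1)$, the section $X_0$ is integral and spans $\bP(h^\perp)$. The highest vectors $z,f,g,j,d$ of $R_1$, dual to the five graded pieces, have $\SL_2$-weights $0,3,2,3,0$. Up to a common sign, their $\bG_m$-weights are $2,1,0,-1,-2$. Up to scalars, $\tau$ fixes $g$ and exchanges $z\leftrightarrow d$ and $f\leftrightarrow j$.

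The open cell $\{z\neq 0\}$ of $\Sigma_{10}$ consists of the points $\exp(F+te_{-\theta})\cdot e_\theta$ with $F\in\fg_{-1}$ and $t\in\bC$. Binary cubics have no quadratic invariant, so $X_0$ meets this cell in $\{t=0\}\cong\fg_{-1}$. On it, $f/z$, $g/z$, $j/z$ and $d/z$ are the leading coefficients of nonzero covariants of degrees $1,2,3,4$. These are the cubic, its Hessian, its Jacobian covariant and its discriminant. By classical invariant theory they generate $\bC[\fg_{-1}]^U$ with one relation, which after rescaling reads
\begin{equation}\label{eq:syzygy}
zj^2-df^2=g^3.
\end{equation}
Let $R'\subset R^U$ be the hypersurface ring defined by \eqref{eq:syzygy}. Then $R^U[z^{-1}]=R'[z^{-1}]$, and applying $\tau$ gives $R^U[d^{-1}]=R'[d^{-1}]$. Since $z,d$ is a regular sequence in $R'$, we obtain $R^U=R'$.

On $\{f\neq0\}$ the action of $U$ has a slice, given by the second coefficient of the cubic. So
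\[
\{f\neq 0\}\cong U\times\Spec\bC[z/f,\,g/f,\,j/f]\cong\bA^4.
\]
By \eqref{eq:syzygy}, the $\SL_2$-translates of $z,f,j,d$ have no common zero on $X_0$. Hence $X_0$ is smooth.

We now check the hypotheses of Lemma \ref{lem:SL2} with $\sigma=f$ and $\ell=3$. Suppose that $fj$ vanishes on an irreducible invariant subvariety $Z$. Then all translates of $f$, $j$ and $g$ vanish on $Z$. The description of the open cell and of its $\tau$-translate shows that $Z$ is one of the points $[e_{\pm\theta}]$. This is impossible because $\tau$ exchanges them. So (1) holds.

We have $X^\circ=\{fj\neq 0\}\cong U\times\bA^2\times\bG_m$, with coordinates $\xi=g/f$ and $\eta=zj^2/f^3$ on $\bA^2$ and $\omega=j/f$ on $\bG_m$. Their $\SL_2$-weights are $-1,-3,0$ and their $\bG_m$-weights are $-1,-3,-2$. So a $U$-invariant weight function on $X^\circ$ is a power of $\omega$ times a polynomial in $\xi,\eta$, homogeneous for $\deg\xi=1$ and $\deg\eta=3$. This gives (2). Finally $\Pic(X_0)=\bZ H$ by the Lefschetz theorem, so every irreducible homogeneous $P$ satisfies (3b).
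\end{proof}

\begin{lem}\label{lem:SL2}
Let $X$ be a $\bQ$-Fano fourfold with $-K_X\sim 2H$ and $H$ Cartier, and let $R$ be the section ring of $H$. Let $\SL_2\times\bG_m$ act on $(X,H)$. Let $\tau$ be an automorphism of $(X,H)$ that commutes with $\SL_2$, inverts $\bG_m$, and has square in $\bG_m$. Assume the following.
\begin{enumerate}
\item There is a highest vector $\sigma\in R_1$ with $\ell=\lambda(\sigma)\geq 3$ such that $X^\circ=\{\sigma\,\tau(\sigma)\neq0\}$ meets every irreducible subvariety invariant under $\SL_2\times\bG_m$ and $\tau$.
\item There are regular functions $\xi,\eta$ on $X^\circ$ and positive integers $a,k$ with $(k+1)a=2\ell-2$ such that $(X^\circ,\dv(\xi(\eta-c\xi^k)))$ is log canonical for all $c\in\bC$. Moreover, for every highest vector $s\in R_m$ we have on $X^\circ$
\[
\frac{s\,\tau(s)}{(\sigma\,\tau(\sigma))^m}=(\text{unit})\cdot P_s(\xi,\eta),
\]
where $P_s$ is homogeneous of degree $2(\ell m-\lambda(s))$ for $\deg\xi=a$ and $\deg\eta=ka$.
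\item For every irreducible homogeneous $P$, the divisor $F_P=\dv P(\xi,\eta)$ on $X^\circ$ satisfies one of the following.
\begin{enumerate}
\item $X$ is covered by a family of curves of $H$-degree $1$ whose general member meets $F_P\cup\tau(F_P)$ in at least two points.
\item $F_P$ is prime, and its closure in $X$ is the divisor of a highest vector.
\end{enumerate}
\end{enumerate}
Then $X$ is K-polystable.
\end{lem}

\begin{proof}
We begin with two estimates on $R^U$. It is a graded domain of dimension $4$, and $\lambda(s)\leq\ell m$ for $s\in R_m^U$ by (2). By \cite{Oko96}, the limit distribution of $\lambda/m$ on $R_m^U$ is the image of the uniform measure on a three-dimensional convex body under an affine function. This function is nonnegative with maximum $\ell$. By the Brunn--Minkowski inequality, the distribution is either the point mass at $\ell$, or has density $(\ell-x)^2$ times a nondecreasing function on $[0,\ell)$. Comparing with the density $(\ell-x)^2$, we see that its moments $\mu_1,\mu_2$ satisfy
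\begin{equation}\label{eq:mu}
\mu_1\geq\frac{\ell}{4},\qquad \frac{\mu_2}{\mu_1}\geq\frac{2\ell}{5}>1.
\end{equation}
Let $r\in R_e$ be a highest vector with $e\geq 1$. The $\SL_2$-module generated by $r^iR^U_{m-ie}$ has dimension $\dim R_{m-ie}+i\lambda(r)\dim R^U_{m-ie}$. Sum over $i\geq 1$, divide by $m\dim R_m$, and let $m\to\infty$. The limit is
\[
b(r)=\frac1e\int_0^1\Big((1-x)^4+\frac{\lambda(r)}{e\mu_1}\,x(1-x)^3\Big)dx=\frac1e\Big(\frac15+\frac{\lambda(r)}{20e\mu_1}\Big).
\]
By \eqref{eq:mu} we have $b(r)\leq\frac25$. Clearly $b(\sigma)\geq\frac15$.

Let $v$ be an invariant divisorial valuation. Choose a basis of $R_m^U$ that consists of highest vectors and is compatible with both $v$ and the filtration by powers of $\sigma$. For a function $\phi$ on this basis put
\[
\langle\phi\rangle_m=\frac{1}{m\dim R_m}\sum_s(\lambda(s)+1)\,\phi(s).
\]
The filtration defined by $v$ consists of submodules, so $S_m(v)=\langle v(s)\rangle_m$. By (1) and (2),
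\begin{equation}\label{eq:2S}
2S_m(v)=\langle v(P_s(\xi,\eta))\rangle_m,\qquad \lim_{m\to\infty}\langle\deg P_s\rangle_m=2\ell-2\frac{\mu_2}{\mu_1}=:D<(k+1)a.
\end{equation}

We claim that $\limsup\langle\ord_PP_s\rangle_m\leq\frac45$ for every irreducible homogeneous $P$. In case (3a), write $s=\sigma^is'$ with $i$ maximal. The section $s'\tau(s')$ has degree $2(m-i)$ on a general curve of the family, and it vanishes to order at least $\ord_PP_s$ at two points. So $\ord_PP_s\leq m-i$, and the limit is at most $1-b(\sigma)\leq\frac45$. In case (3b), let $r$ be the highest vector defining the closure of $F_P$. Then $\ord_PP_s\leq\ord_r(s)+\ord_r(\tau(s))$. The weighted sum of $\ord_r$ over a basis of highest vectors is largest for a basis compatible with the powers of $r$. So the limit is at most $2b(r)\leq\frac45$. This proves the claim.

Put $\nu=\min\{v(\xi)/a,\ v(\eta)/(ka)\}\geq 0$. Up to scalars, the irreducible homogeneous polynomials are $\xi$ and $\eta-c\xi^k$. All of them have value $\nu\deg P$, except for at most one, whose value is $\nu\deg P+\epsilon$ with $\epsilon\geq0$. Log canonicity in (2), together with \eqref{eq:2S} and the claim, gives
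\[
A_X(v)\geq(k+1)a\nu+\epsilon,\qquad 2S(v)\leq D\nu+\tfrac45\epsilon.
\]
Since $S(v)>0$, the numbers $\nu$ and $\epsilon$ are not both zero. So $\beta(v)>0$, and \ref{equiv} applies.
\end{proof}

\begin{cor}\label{cor:10}
A general Mukai fourfold of genus $10$ is K-polystable.
\end{cor}

\begin{proof}
Write $\Sigma=\Sigma_{10}$. The contact distribution $\mathcal{D}\cong\mathcal{D}^\vee(1)$ gives exact sequences
\[
0\to\cO(-1)\to\Omega_\Sigma\to\mathcal{D}^\vee\to0,\qquad 0\to\mathcal{D}^\vee\to T_\Sigma(-1)\to\cO\to0.
\]
By the first one, the only cohomology of $\mathcal{D}^\vee$ is $H^1=\bC$. Since $\Sigma$ is not a projective space, $H^0(T_\Sigma(-1))=0$ by \cite{Wah83}. The second sequence then shows that $T_\Sigma(-1)$ has no cohomology. The equation of $X_0$ has weight zero. So Lemmas \ref{lem:KN} and \ref{lem:spread} apply by Proposition \ref{prop:10}.
\end{proof}

\section{Higher Picard rank}

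By \cite{Wis90}, there are $18$ families of Picard rank at least $2$. Four are listed in Theorem \ref{thm:all}(3). Eight consist of products $\bP^1\times V$, where $V$ is $\bP^3$, $(\bP^1)^3$, the flag threefold, or a del Pezzo threefold of degree at most $5$. One is the full flag variety of $\mathrm{Sp}_4$. The other five are:
\begin{enumerate}[label=(\roman*)]
\item double covers of $\bP^2\times\bP^2$ branched along a divisor of bidegree $(2,2)$;
\item divisors of bidegree $(1,2)$ in $\bP^2\times\bP^3$;
\item divisors of bidegree $(1,1)$ in $\bP^2\times Q^3$;
\item intersections of two divisors of bidegree $(1,1)$ in $\bP^3\times\bP^3$;
\item the blow-up of $Q^4$ along a conic whose plane does not lie in $Q^4$.
\end{enumerate}
Cases (iv) and (v) are direct applications of the criteria of S\"u\ss\ \cite{Sus13} and Delcroix \cite{Del20}. We include them to complete the list.

\begin{prop}\label{prop:higher}
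A general member of each of the families \textup{(i)--(v)} is K-polystable.
\end{prop}

\begin{proof}
(i) We degenerate the branch pair and interpolate in the coefficient, as in \cite{Liu23, LW24}. Let $B\subset Y=\bP^2\times\bP^2$ be a general divisor of bidegree $(2,2)$. It is K-stable by \cite{ACC+}. In particular its stabilizer is finite, so it is GIT stable by \cite{Pop70}. The pair $(Y,B)$ degenerates to the projective cone over $(B,N_{B/Y})$ with its divisor at infinity. As $-K_B\sim_{\bQ}\frac12N_{B/Y}$, this cone is K-semistable when that divisor has coefficient $1-\frac12\cdot\frac14=\frac78$, by \cite[Proposition 2.11]{LZ22}. So $(Y,\frac78B)$ is K-semistable by \cite{BLX22}.

The invariant $\beta_{(Y,cB)}(v)$ is affine in $c$ and nonnegative at $c=0$ and $c=\frac78$. If it is not positive at $c=\frac12$, then it vanishes identically. As $Y$ is K-polystable, $v$ then comes from a one-parameter subgroup of $\Aut(Y)$ by \cite[Theorem 4.1]{BX19}. The slope in $c$ is the Hilbert--Mumford weight of $B$, so its vanishing contradicts GIT stability. Thus $(Y,\frac12B)$ is K-stable, and \ref{cover} applies.

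(ii) Let $x\in\bP^2$ be a binary quadratic form and let $[y:y']\in\bP^3$ be a pair of binary linear forms. Let $X_0=\{\langle x,yy'\rangle=0\}$, where $\langle\,,\rangle$ is the invariant pairing of quadratic forms. It is smooth where $yy'\neq0$. Along $y=0$ and $y'=0$ its only singularities are two curves of ordinary double points, so it is canonical. Let $\bG_m$ scale $y$ and $y'$ inversely, and let $\tau$ exchange them.

We apply Lemma \ref{lem:SL2} to the product $\sigma=x_0y_0$ of leading coefficients, so $\ell=3$. Condition (1) holds because $y$ and $y'$ do not vanish together. On $X^\circ$ write
\[
x=x_0(T^2-2pT+q),\qquad y=y_0(T-t),\qquad y'=y_0'(T-t').
\]
The equation is $q=p(t+t')-tt'$. So $X^\circ\cong\bA^3\times\bG_m$ with coordinates $(p,t,t';y_0'/y_0)$, and $U$ translates $p,t,t'$ simultaneously. Then (2) holds with $\xi=t-p$, $\eta=t'-p$, $a=2$ and $k=1$. Note that $\xi\eta=p^2-q$. A general fiber of $X_0\to\bP^3$ is a line meeting $F_\xi\cup F_\eta$ twice, and $\tau$ exchanges these divisors. A general fiber of $X_0\to\bP^2$ is a quadric surface on which $\xi\eta$ is constant. Its lines along which $t$ varies meet $\{\eta=c\xi\}$ twice for $c\neq 0$. So (3a) holds for all $P$, and $X_0$ is K-polystable.

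Now take $\Sigma=\bP^2\times\bP^3$ and $M=\cO(1,2)$ in Lemma \ref{lem:spread}. Condition (a) follows from the K\"unneth formula. A general net of quadrics has finite stabilizer, as it has eight base points in linearly general position. This gives (b). The stabilizer of $X_0$ acts irreducibly on $\bC^3$ and $\bC^4$, so $X_0$ is GIT semistable by \cite{Kem78}. This gives (c).

(iii) A general member is determined by a nondegenerate three-dimensional space of linear forms on $Q^3$, so it is unique up to isomorphism. We may write it as
\[
X=\{(x,[z:u:u'])\in\bP^2\times\bP^4\mid \disc(z)=uu',\ \langle x,z\rangle=0\},
\]
where $x$ and $z$ are binary quadratic forms. Let $\bG_m$ scale $u$ and $u'$ inversely, and let $\tau$ exchange them. We apply Lemma \ref{lem:SL2} with $\sigma=x_0z_0$ and $\ell=4$. The locus $z=0$ consists of two disjoint planes exchanged by $\tau$, so (1) holds. Write $x=x_0(T^2-2pT+q)$ and $z=z_0(T^2-2p'T+q')$. Then $X^\circ\cong\bA^4$ with coordinates $p,p',u/z_0,u'/z_0$. Condition (2) holds with $\xi=p-p'$, $\eta=uu'/z_0^2$ and $a=k=2$, where log canonicity follows from inversion of adjunction along $\xi=0$. The general fibers of $X\to Q^3$ give (3a) for $\eta-c\xi^2$ with $c\neq0$. The lines in the fibers of $X\to\bP^2$ give (3a) for $\eta$. The highest vector $x_0z_0\xi\in R_1$ gives (3b) for $\xi$.

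(iv) A general member is $X=\{\sum x_iy_i=\sum a_ix_iy_i=0\}$ with $a_0,\dots,a_3$ distinct. It has an action of $\bT=\bG_m^3$. The quotient is the line $\{\sum m_i=\sum a_im_i=0\}\subset\bP^3$, where $m_i=x_iy_i$. The Klein four-group permuting the four points $m_i=0$ has no fixed point on this line, and its elements lift to monomial automorphisms of $X$. Together with $\bT$ and the exchange $x\leftrightarrow y$, they generate a finite extension of $\bT$. An invariant valuation $v$ is trivial on the line, so $v(x_i/x_j)+v(y_i/y_j)=0$. By the exchange, both terms vanish. As in Proposition \ref{prop:8}, $v$ is trivial, and \ref{equiv} applies.

(v) Write $Q^4=\{\phi(z)=\phi(w)\}$, where $\phi$ is a nondegenerate ternary quadratic form, and let the conic be $\{z=0\}$. Then $H^0(X,mH)$ consists of the forms of degree $2m$ vanishing to order at least $m$ along the conic. It is the direct sum of the spaces $\mathcal{H}_\lambda(z)\mathcal{H}_\mu(w)\phi^k$ with $\lambda+\mu+2k=2m$ and $\mu\leq m$, where $\mathcal{H}_\lambda$ denotes harmonic forms of degree $\lambda$. So $X$ is spherical under $\SO_3\times\SO_3$. The form $\phi$ lies in the squares of both $\mathcal{H}_1(z)$ and $\mathcal{H}_1(w)$, so the spherical roots are multiples of the two simple roots. By \cite[Theorem A]{Del20}, $X$ is K-polystable if the barycenter $(\bar\lambda,\bar\mu)$ of the polygon $\{0\leq\mu\leq1,\ 0\leq\lambda\leq2-\mu\}$, for the measure $\lambda\mu\,d\lambda\,d\mu$, has both coordinates greater than $\frac12$. Indeed $\bar\mu=\frac{32}{55}$ and $\bar\lambda=\frac23(2-\bar\mu)=\frac{52}{55}$.
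\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
K-polystability follows from Corollaries \ref{cor:9}, \ref{cor:8}, \ref{cor:7} and \ref{cor:10}. For $g\leq9$ the general member has finite automorphism group by \cite{DM22}, so it is K-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By \cite{Mat57}, (1) implies (2). For each fourfold in (3), the group $\Aut^0$ has a nontrivial unipotent radical. For the last one it is a proper parabolic subgroup of $\Aut^0(Q^4)$, and for the others the radical consists of the fiberwise translations of a split $\bP^1$-bundle. So (2) implies (3).

Assume (3). If $X$ has Picard rank $1$, it is K-polystable by Theorem \ref{thm:main} for $g\geq7$ and by \cite{AGP06, AZ22, CDD26, LW24} for $g\leq 6$. If $X=\bP^1\times V$, then $V$ is K\"ahler--Einstein by \cite{ACC+}, and so is $X$. The flag variety of $\mathrm{Sp}_4$ is homogeneous. The other families are covered by Proposition \ref{prop:higher}. Now (1) follows from \cite{CDS15, Tia15}.
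\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index1}]
Let $Y$ be a general five-dimensional linear section of $\Sigma_g$, and let $x$ and $\phi$ be general forms of degrees $1$ and $2$. In the projective cone over $Y$, with new coordinate $y$, consider the family $Z_t=\{x=ty,\ y^2=\phi\}$. For $t\neq0$ the fiber $Z_t$ is a quadric section of $Y$. The fiber $Z_0$ is the double cover of the Mukai fourfold $X=Y\cap\{x=0\}$ branched along a smooth member of $|{-K_X}|$. By \cite{Der16}, such a cover of a K-semistable Fano manifold is K-stable. So $Z_0$ is K-stable by Theorem \ref{thm:main}, and we conclude by openness of K-stability \cite{Xu25}.
\end{proof}

\begin{rem}
Our results concern general members. We do not determine which special smooth Mukai fourfolds are K-polystable. The proof of Lemma \ref{lem:spread} shows that the K-moduli stack is smooth at every K-semistable four-dimensional linear section of $\Sigma_g$. For $g=7,8,9$ we obtain components of the K-moduli space of dimensions $15$, $9$ and $3$, each with an explicit boundary point $X_0$. We do not know whether these components also contain fourfolds that are not linear sections.
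\end{rem}

\begin{thebibliography}{LZhu22}

\bibitem[ACC+]{ACC+} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita, A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"u\ss, N. Viswanathan, \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. 485, Cambridge Univ. Press, 2023.

\bibitem[AGP06]{AGP06} C. Arezzo, A. Ghigi, G. P. Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. 591 (2006).

\bibitem[AZ22]{AZ22} H. Abban, Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).

\bibitem[BKM25]{BKM25} A. Bayer, A. Kuznetsov, E. Macr\`i, \emph{Mukai models of Fano varieties}, preprint, 2025.

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu, C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[Bou87]{Bou87} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

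\bibitem[BX19]{BX19} H. Blum, C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CDD26]{CDD26} L. Campo, K. DeVleming, T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[CDS15]{CDS15} X. Chen, S. Donaldson, S. Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds I--III}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Del20]{Del20} T. Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Der16]{Der16} R. Dervan, \emph{On K-stability of finite covers}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[DM22]{DM22} T. Dedieu, L. Manivel, \emph{On the automorphisms of Mukai varieties}, Math. Z. 300 (2022).

\bibitem[Elk78]{Elk78} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem[IP99]{IP99} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

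\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[KN79]{KN79} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem[K\"uc95]{Kuc95} O. K\"uchle, \emph{On Fano $4$-folds of index $1$ and homogeneous vector bundles over Grassmannians}, Math. Z. 218 (1995).

\bibitem[Liu23]{Liu23} Y. Liu, \emph{K-stability of Fano threefolds of rank $2$ and degree $14$ as double covers}, Math. Z. 303 (2023).

\bibitem[LW24]{LW24} Y. Liu, L. Wang, \emph{K-stability of special Gushel--Mukai manifolds}, preprint, 2024.

\bibitem[LZ22]{LZ22} Y. Liu, Z. Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. 245 (2022).

\bibitem[LZhu22]{LZhu22} Y. Liu, Z. Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022).

\bibitem[Mat57]{Mat57} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. 11 (1957).

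\bibitem[Muk89]{Muk89} S. Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989).

\bibitem[Oko96]{Oko96} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).

\bibitem[OSS16]{OSS16} Y. Odaka, C. Spotti, S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

\bibitem[Pop70]{Pop70} V. L. Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR-Izv. 4 (1970).

\bibitem[PZ18]{PZ18} Yu. Prokhorov, M. Zaidenberg, \emph{Fano--Mukai fourfolds of genus $10$ as compactifications of $\bC^4$}, Eur. J. Math. 4 (2018).

\bibitem[S\"u\ss13]{Sus13} H. S\"u\ss, \emph{K\"ahler--Einstein metrics on symmetric Fano $T$-varieties}, Adv. Math. 246 (2013).

\bibitem[Tia15]{Tia15} G. Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. 68 (2015).

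\bibitem[Wah83]{Wah83} J. Wahl, \emph{A cohomological characterization of $\bP^n$}, Invent. Math. 72 (1983).

\bibitem[Wil87]{Wil87} P. M. H. Wilson, \emph{Fano fourfolds of index greater than one}, J. Reine Angew. Math. 379 (1987).

\bibitem[Wi\'s90]{Wis90} J. Wi\'sniewski, \emph{Fano $4$-folds of index $2$ with $b_2\geq2$. A contribution to Mukai classification}, Bull. Polish Acad. Sci. Math. 38 (1990).

\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\bibitem[Zhu21]{Zhu21} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).

\end{thebibliography}

\end{document}
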